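\documentclass[aps,prx,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ev}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Optimal Charge-Scrambling Bounds from Strong-to-Weak Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong-to-weak spontaneous symmetry breaking (SWSSB) of a $\U(1)$ symmetry is known to imply an extensive block-charge variance when the R\'enyi-1 correlator converges faster than $1/r^d$.
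We remove the convergence hypothesis and determine the smallest fluctuations that SWSSB permits.
In a translation-invariant state, long-range R\'enyi-1 order alone forces a variance at least of order $\log^2|A|$ in a region $A$ of any shape, and of order $(\log\ell)^{2d}$ in a cube of side $\ell$.
For a tail $1/r^a$ we find the minimal growth for every $a>0$, including the power of the logarithm.
Explicit fixed-charge states show that the bounds for cubes are optimal, and that the earlier threshold cannot be relaxed to include $1/r^d$.
Finally, we bound the entropy of the block charge conditioned on an arbitrary shielding region.
It follows that the conditional mutual information of a $\U(1)$ SWSSB state diverges with the size of the block, with an optimal coefficient for rapidly converging, clustering order.
\end{abstract}
\maketitle

\section{Introduction}

A mixed state has a strong $\U(1)$ symmetry if it is supported in one charge sector, and a weak one if it only commutes with the charge. The strong symmetry can break spontaneously while the weak one survives~\cite{LeeJianXu,Ogunnaike,Lessa,Sala,Wang}. This phenomenon, strong-to-weak spontaneous symmetry breaking (SWSSB), is detected by long-range order in the R\'enyi-1 correlator $R(r)$~\cite{Weinstein,Wightman}, which is nonlinear in the density matrix. It is often described as a spreading of charge over the whole system. One would therefore like to know how much ordinary charge fluctuation it requires.

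Lee~\cite{Lee} gave the first general answer. If $R(r)$ approaches $R_\infty>0$ faster than $1/r^d$, the charge $Q_A$ of a block has extensive variance. The argument applies an uncertainty relation to extremal symmetry-broken components of the canonical purification, and identifies their connected correlations with the tail of $R(r)$. The same work shows that a dephased superfluid has SWSSB and subextensive variance. It gives no growth rate for slower tails, or for SWSSB without a hypothesis on the tail.

Later studies have addressed related questions. Local formulations of SWSSB were developed in Refs.~\cite{Divi,LiuYiElse,Zhang}, and a metrological one in Ref.~\cite{LiuHo}. Ma, Sarma and Xu~\cite{Ma} used the small variance of smoothly weighted charges to exclude SWSSB in locally decohered product states for $d\le2$. On the entropic side, SWSSB is known to keep the conditional mutual information (CMI) from vanishing at long distance~\cite{Lessa,Wang}, and a logarithmic growth was computed for the uniform fixed-charge ensemble~\cite{Lee}.

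\begin{table*}[t]
\renewcommand{\arraystretch}{1.3}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}llll@{}}
\hline\hline
Hypothesis on $|R(r)-R_\infty|$ & Ref.~\cite{Lee} & Minimal $\Var(Q_A)$ & Attained by\\
\hline
none & no rate given & $(\log\ell)^{2d}$ & a spin-1 state for each $\ell$, with $R_\infty\ge$ const\\
$O(r^{-a})$, noninteger $0<a<d$ & no rate given & $\ell^a(\log\ell)^{2(d-\lceil a\rceil)}$ & one rotor state for all $\ell$\\
$O(r^{-a})$, integer $1\le a\le d$ & no rate given & $\ell^a(\log\ell)^{2(d-a)-1}$ & one rotor state for all $\ell$\\
$O(r^{-a})$, $a>d$ & $\gtrsim\ell^d$ & $\ell^d$ & uniform fixed-charge ensemble\\
\hline\hline
\end{tabular*}
\caption{\label{tab}Smallest charge variance, up to constant factors, of a cube of side $\ell$ in a translation-invariant state with $R_\infty>0$. The lower bounds are Theorem~\ref{thm:main}, and the matching states are given in Theorem~\ref{thm:opt}.}
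\end{table*}

In this work we determine the minimal block variance for every power-law tail, and also in the absence of any hypothesis on the tail (Table~\ref{tab}). In the latter case the minimum is set by the $L^1$ norm of the Fourier transform of the block. The proof starts from a finite-volume inequality in which a distant region serves as the phase reference, so no decomposition into extremal states is needed. We then construct discrete Gaussian states that attain the bounds.

The same phase reference controls more than the second moment. We show that $Q_A$ remains uncertain to an observer who holds the full quantum state of a thick shell around $A$. This strengthens the nonvanishing of the CMI to a divergence.

Several ingredients have precedents. Our momentum-space inequality is a doubled-space version of the Pitaevskii--Stringari inequality for condensates~\cite{PS}, and its use on the canonical purification follows Ref.~\cite{Lee}. Integrability of the inverse structure factor is Kolmogorov's criterion for the absence of linear rigidity in a stationary process~\cite{Bufetov,LR}. The variance estimate for our examples is the standard Gaussian domination of Coulomb gases~\cite{FP}. To our knowledge, the optimal rates, the states that attain them, and the general entropy bound are new.

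\section{Main Result}

Consider spins or bosons on the torus $\Z_L^d$ with integer charges $q_x$. Let $b_x$ be translates of an on-site operator with
\begin{align}
\|b_x\|\le1,\qquad [q_x,b_x^\dagger]=p\,b_x^\dagger ,
\end{align}
where $p$ is a positive integer. Sites may be infinite dimensional, provided $\langle q_x^2\rangle$ is bounded uniformly in $L$. For real $f$ we write $Q_f=\sum_xf_xq_x$, and $Q_A=Q_{1_A}$.

We regard $\Psi=\sqrt\rho$ as a unit vector in the Hilbert--Schmidt space and write $\ev{\cdot}$ for its expectation values. Physical observables act by left multiplication, so that $\ev{X}=\tr(\rho X)$. Define
\begin{align}
O_x:X\mapsto b_x^\dagger Xb_x,\qquad
\phi_F=\frac1{|F|}\sum_{y\in F}O_y .
\end{align}
These operators are contractions, and $[Q_f,O_x]=pf_xO_x$. Operators on different sites commute, as do their adjoints. Since $O_y^\dagger O_y$ and $O_yO_y^\dagger$ both lie between $0$ and $1$,
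\begin{align}\label{eq:normal}
\|[\phi_F^\dagger,\phi_F]\|\le1/|F| .
\end{align}
Let $R_{xy}=\frac12\ev{O_xO_y^\dagger+O_y^\dagger O_x}$. For $x\ne y$ this is the R\'enyi-1 correlator,
\begin{align}
R_{xy}=\tr\big(\sqrt\rho\,b_x^\dagger b_y\sqrt\rho\,b_y^\dagger b_x\big).
\end{align}
The matrix $R$ is real and symmetric, with $R_{xx}\le1$. It is positive semidefinite, because for real $h$ and $\Phi_h=\sum_xh_xO_x$,
\begin{align}\label{eq:gram}
2\,h\cdot Rh=\|\Phi_h\Psi\|^2+\|\Phi_h^\dagger\Psi\|^2 .
\end{align}
The following lemma holds for every state at every system size (proof in Appendix~\ref{app:proofs}).

\begin{lemma}\label{lem:finite}
Let $f$ be real and vanish on a nonempty set $F$. Put $\Sigma=\sum_xf_x$ and $h=f-\Sigma\,1_F/|F|$. Then
\begin{align}\label{eq:finite}
\frac{p}{|F|}\sum_{x}\sum_{y\in F}f_x^2R_{xy}
\le\sqrt{\Var(Q_f)}\,\Big(2\sqrt{h\cdot Rh}+\frac{|\Sigma|}{|F|}\Big).
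\end{align}
\end{lemma}

Since $\sum_xh_x=0$, the constant part of $R$ cancels on the right of Eq.~\eqref{eq:finite}. It survives on the left.

Now take translation-invariant states and let $L\to\infty$, along a subsequence on which $R_{0r}$ and $\Cov(q_0,q_r)$ converge. Both limits are positive-definite functions on $\Z^d$. By Bochner's theorem,
\begin{align}
\Cov(q_0,q_r)&=\int e^{ik\cdot r}d\sigma(k),\nonumber\\
R(r)&=R_\infty+\int e^{ik\cdot r}d\nu(k),
\end{align}
with positive measures $\sigma,\nu$ on $[-\pi,\pi)^d$ and $\nu(\{0\})=0$. This defines $R_\infty$ as the average of $R$ over large cubes. It equals $\lim_{r\to\infty}R(r)$ whenever that limit exists, and long-range order means $R_\infty>0$. The total mass of $\nu$ is at most $1-R_\infty$.

We write $\int_k=\int d^dk/(2\pi)^d$, $\hat f(k)=\sum_xf_xe^{-ik\cdot x}$ and $\|\hat f\|_1=\int_k|\hat f|$. Let $S(k)$ and $n(k)$ be the densities of the absolutely continuous parts of $\sigma$ and $\nu$. Thus $S$ is the static structure factor. Constants implied by $\lesssim$ and $\gtrsim$ do not depend on the block size $\ell\ge2$. For $a>0$ define
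\begin{align}
\cV_a(\ell)=
\begin{cases}
\ell^a(\log\ell)^{2d-1-\lfloor a\rfloor-\lceil a\rceil},&a\le d,\\
\ell^d,&a>d.
\end{cases}
\end{align}

\begin{theorem}[Charge fluctuations forced by SWSSB]\label{thm:main}
Suppose $R_\infty>0$, and let $\kappa=pR_\infty/2$.

(a) For almost every $k$,
\begin{align}\label{eq:Sn}
S(k)\,n(k)\ge\kappa^2 .
\end{align}
In particular, $\int_k1/S\le(1-R_\infty)/\kappa^2$.

(b) For every finite $A\subset\Z^d$,
\begin{align}\label{eq:wiener}
\Var(Q_A)\ge\frac{\kappa^2}{1-R_\infty}\,\|\hat1_A\|_1^2 .
\end{align}
Here $\|\hat1_A\|_1\ge\frac1{30}\log|A|$ for every shape, and $\|\hat1_A\|_1\ge(4\pi^{-2}\log\ell)^d$ for a cube of side $\ell$.

(c) If $|R(r)-R_\infty|\le C(1+|r|)^{-a}$ with $a>0$, then a cube of side $\ell$ has $\Var(Q_A)\gtrsim\cV_a(\ell)$.
\end{theorem}

\begin{proof}
(a) In Lemma~\ref{lem:finite}, fix a finitely supported $f$ and let $F$ be a cube disjoint from its support. Send $L\to\infty$ and then $|F|\to\infty$. We have $\hat1_F(k)/|F|\to0$ for every $k\ne0$. By dominated convergence, the average of $R(x-y)$ over $y\in F$ tends to $R_\infty$, and so does the average over $x,y\in F$. Hence $h\cdot Rh\to\int|\hat f|^2d\nu$, and with $u=\hat f$,
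\begin{align}\label{eq:u}
\kappa^2\Big(\int_k|u|^2\Big)^2\le\int|u|^2d\sigma\int|u|^2d\nu .
\end{align}
The measures are even, so for complex $f$ each of the three quadratic forms is the sum of its values on $\mathrm{Re}f$ and $\mathrm{Im}f$. By Cauchy--Schwarz, Eq.~\eqref{eq:u} then holds for all trigonometric polynomials. These are dense in $L^2(d^dk+\sigma+\nu)$, so it holds for all bounded Borel functions $u$.

Let $Z$ be a Lebesgue-null set that carries the singular parts of $\sigma$ and $\nu$. Take $u$ to be the indicator of $D\setminus Z$, with $D$ a ball. The product of the averages of $S$ and $n$ over $D$ is then at least $\kappa^2$. Lebesgue's differentiation theorem gives Eq.~\eqref{eq:Sn}, and $\int_kn\le1-R_\infty$ gives the second claim.

(b) For any Borel set $D$ of momenta, Eq.~\eqref{eq:Sn} and Cauchy--Schwarz give
\begin{align}\label{eq:D}
\Var(Q_A)\ge\kappa^2\!\int_{k\in D}\!\frac{|\hat1_A|^2}{n}
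\ge\frac{\kappa^2}{\nu(D)}\Big(\int_{k\in D}\!|\hat1_A|\Big)^2 .
\end{align}
Taking $D$ to be the whole Brillouin zone proves Eq.~\eqref{eq:wiener}.

For a cube, $|\hat1_A|=\prod_i\Gamma_\ell(k_i)$, where $\Gamma_\ell(k)=|\sin(\ell k/2)/\sin(k/2)|$. Splitting into intervals of length $\pi/2$,
\begin{align}\label{eq:leb}
\int_{-\pi}^{\pi}\frac{dk}{2\pi}\Gamma_\ell
\ge\frac2\pi\int_0^{\pi\ell/2}\frac{|\sin t|}{t}\,dt
\ge\frac4{\pi^2}\sum_{m=1}^\ell\frac1m .
\end{align}
For a general shape we use the solution of Littlewood's conjecture by McGehee, Pigno and Smith~\cite{MPS}: for integers $n_1<n_2<\cdots$ and finitely many complex $c_m$,
\begin{align}
\int_{-\pi}^{\pi}\frac{dt}{2\pi}\Big|\sum_mc_me^{in_mt}\Big|\ge\frac1{30}\sum_m\frac{|c_m|}{m}.
\end{align}
Choose $z\in\Z^d$ such that $x\mapsto z\cdot x$ is injective on $A$. Apply the inequality to $t\mapsto\hat1_A(k+tz)$, whose $|A|$ coefficients have unit modulus, and average over $k$.

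(c) Let $j=\min(\lceil a\rceil,d)$ and
\begin{align}
D=\{k:\ |k_1|,\dots,|k_j|\le\pi/\ell\}.
\end{align}
We have $\Gamma_\ell(k)\ge2\ell/\pi$ for $|k|\le\pi/\ell$. Together with Eq.~\eqref{eq:leb}, this gives $\int_{k\in D}|\hat1_A|\gtrsim(\log\ell)^{d-j}$. To bound $\nu(D)$, use the $j$-dimensional face $X=\{1,\dots,\ell\}^j\times\{0\}^{d-j}$:
\begin{align}
\Big(\frac{2\ell}{\pi}\Big)^{2j}\nu(D)&\le\int|\hat1_X|^2d\nu
=\sum_{x,y\in X}[R(x-y)-R_\infty]\nonumber\\
&\lesssim\ell^j\sum_{t=1}^\ell t^{\,j-1-a}.
\end{align}
Thus $\nu(D)\lesssim\ell^{-a}$ if $a<j$, $\nu(D)\lesssim\ell^{-j}\log\ell$ if $a=j$, and $\nu(D)\lesssim\ell^{-d}$ if $a>d$. In each case Eq.~\eqref{eq:D} gives $\cV_a(\ell)$.
\end{proof}

The extensive bound of Ref.~\cite{Lee} is the case $a>d$. In that case $n$ is bounded, so Eq.~\eqref{eq:Sn} also bounds $S$ from below almost everywhere in the Brillouin zone.

\begin{example}[Dephased superfluid]
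For $d\ge2$ this state has a tail with $a=d-1$, and serves in Ref.~\cite{Lee} as the counterexample to extensive variance. For such a tail Theorem~\ref{thm:main} gives $\Var(Q_A)\gtrsim\ell^{d-1}\log\ell$. This is the known scaling of number fluctuations in a superfluid~\cite{Song}. The counterexample therefore fluctuates as little as its tail allows.
\end{example}

\begin{example}[Low dimensions]
By part (a), $S(k)\lesssim|k|^\alpha$ with $\alpha\ge d$ excludes long-range R\'enyi-1 order. Short-range charge correlations at fixed total charge give $\alpha=2$. This recovers the absence of $\U(1)$ order for $d\le2$ in the states of Ref.~\cite{Ma}, where a decay rate is also obtained. The present criterion does not depend on how the state was prepared. For instance, it covers any one-dimensional state with $S(k)\lesssim|k|$.
\end{example}

\begin{example}[Local SWSSB]\label{ex:local}
The unconditional bounds extend to the weaker, local notion of SWSSB~\cite{Divi,LiuYiElse,Zhang}. Suppose a translation-invariant state on $\Z^d$ has $\tr(\sqrt{\rho_X}\,b_0^\dagger\sqrt{\rho_X}\,b_0)\ge m>0$ for all finite $X\ni0$. Then
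\begin{align}\label{eq:local}
\int_k\frac1S\le\frac4{p^2m^2},\qquad
\Var(Q_A)\ge\frac{p^2m^2}4\|\hat1_A\|_1^2 ,
\end{align}
as shown in Appendix~\ref{app:proofs}.
\end{example}

We next show that Theorem~\ref{thm:main} cannot be improved. Let $\hat K(k)>0$ be an even function with $\hat K$ and $1/\hat K$ integrable, and put $K(r)=\int_k\hat Ke^{ik\cdot r}$. We use the diagonal fixed-charge states
\begin{align}\label{eq:gauss}
\rho_K\propto\sum_{\mathbf q:\,\sum_xq_x=0}e^{-\frac12\mathbf q\cdot K_L\mathbf q}\prod_x\omega(q_x)\;|\mathbf q\rangle\langle\mathbf q| ,
\end{align}
where $K_L$ is a truncation of $K$ to the torus, defined in Appendix~\ref{app:gauss}. For \emph{rotors}, $q_x\in\Z$ and $\omega=1$. For \emph{spin 1}, $\omega(0)=1$, $\omega(\pm1)=\frac12$, and $\omega=0$ otherwise. In both cases $b^\dagger=\sum_q|q+2\rangle\langle q|$, restricted to the allowed charges, so $p=2$. These states are strongly symmetric and have no ordinary off-diagonal order.

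\begin{lemma}\label{lem:gauss}
In the limit $L\to\infty$, both families obey
\begin{align}\label{eq:dom}
\Var(Q_f)\le\int_k|\hat f|^2/\hat K
\end{align}
for all finitely supported real $f$. For rotors, $R(r)=e^{K(r)-K(0)}$, so $R_\infty=e^{-K(0)}$. For spin 1, $R_\infty\ge\frac1{16}e^{-K(0)}$.
\end{lemma}

\begin{theorem}[Optimality]\label{thm:opt}
(a) Let $s(k)>0$ be even and integrable. A translation-invariant SWSSB state with $S\le s$ almost everywhere exists if and only if $\int_k1/s<\infty$.

(b) For every finite nonempty $A$ and all $\beta,\varepsilon>0$, there is a rotor state with $R_\infty=e^{-\beta}$, and a spin-1 state with $R_\infty\ge e^{-\beta}/16$, such that
\begin{align}\label{eq:upper}
\Var(Q_A)\le\frac{1+\varepsilon}{\beta}\,\|\hat1_A\|_1^2 .
\end{align}

(c) For every $a>0$ there is a rotor state with $R_\infty>0$ and $|R(r)-R_\infty|\le C(1+|r|)^{-a}$ in which cubes of all sizes have $\Var(Q_A)\lesssim\cV_a(\ell)$.
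\end{theorem}

\begin{proof}
(a) Necessity is Theorem~\ref{thm:main}(a). For sufficiency take $\hat K=1/s$. Equation~\eqref{eq:dom} then says that $\int|u|^2d\sigma\le\int_k|u|^2s$ for all trigonometric polynomials, and hence $S\le s$.

(b) Take $\hat K=\beta(|\hat1_A|+\varepsilon)/(\|\hat1_A\|_1+\varepsilon)$. Then $K(0)=\beta$, and Eq.~\eqref{eq:dom} gives Eq.~\eqref{eq:upper} because $\|\hat1_A\|_1\ge1$.

(c) A suitable $K$ is constructed in Appendix~\ref{app:gauss}.
\end{proof}

Equations~\eqref{eq:wiener} and \eqref{eq:upper} identify $\|\hat1_A\|_1^2$ as the minimal variance for every shape, up to a factor independent of the shape. For cubes it is of order $(\log\ell)^{2d}$. For rotors the ratio of the two bounds is $(1+\varepsilon)e^{2\beta}(1-e^{-\beta})/\beta$, which tends to one as $\beta,\varepsilon\to0$. The numerical factor in $\kappa^2=p^2R_\infty^2/4$ is therefore optimal as well.

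\begin{example}[The threshold]
For $a=d$, Theorem~\ref{thm:opt}(c) gives an SWSSB state with an $O(1/r^d)$ tail and variance of order $\ell^d/\log\ell$. Extensivity thus fails at the very edge of the range covered by Ref.~\cite{Lee}.
\end{example}

\section{Charge entropy}

A large variance does not by itself make the block charge hard to guess. Two widely separated values are enough to produce one, and the fluctuations might be readable from the surroundings. We now exclude both possibilities. In this section the sites are finite dimensional.

Divide the torus into a block $A$, a shield $B$, and the rest $E$. Let $H(Q_A|B)$ be the conditional von Neumann entropy of the classical--quantum state obtained by measuring $Q_A$ and keeping $B$. For a nonempty $F\subseteq E$ and $\eta>0$, define
\begin{align}
N&=\phi_F^\dagger\phi_F,\qquad w=\ev{N(N+\eta)^{-1}},\nonumber\\
h&=\frac{1_A}{|A|}-\frac{1_F}{|F|},\qquad \delta=\sqrt{2\,h\cdot Rh}+\frac1{\sqrt{|F|}} .
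\end{align}
For small $\eta$, the number $w$ is the weight of the part of the state in which $F$ is ordered. Since $0\le N\le1$, we have $w\ge\ev{N}/(1+\eta)$. The number $\delta$ measures the mismatch between the order parameters of $A$ and $F$.

\begin{theorem}[Conditional charge entropy]\label{thm:cmi}
Every strongly $\U(1)$-symmetric state on a finite lattice obeys
\begin{align}\label{eq:cmi}
I(A:E|B)\ge H(Q_A|B)\ge\frac w2\log\frac{w\eta}{\delta^2}.
\end{align}
\end{theorem}

\begin{proof}
By data processing, $I(A:E|B)\ge H(Q_A|B)-H(Q_A|BE)$. The last term vanishes, because the total charge is fixed and $Q_A$ can be read off from $BE$. It remains to prove the second inequality, for which we may assume $w>0$.

\emph{Step I: the error of any guess is nearly shift invariant.}
Let $\{M_j\}$ be a POVM on $B$ whose outcome $j$ is a guess for $Q_A$, and let $P_q$ project onto $Q_A=q$. The error of the guess is described by the POVM $\Pi_s=\sum_jP_{j+s}M_j$. Write $\phi=\phi_F$. Each $\Pi_s$ commutes with $\phi$ and $\phi^\dagger$, while $\Pi_s\phi_A=\phi_A\Pi_{s-p}$.

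Put $N'=\phi\phi^\dagger$, $G=(N+\eta)^{-1}$ and $G'=(N'+\eta)^{-1}$. Then $\phi^\dagger G'=G\phi^\dagger$. Define $\alpha_s,\alpha_s'\ge0$ by
\begin{align}
\alpha_s^2&=\ev{\phi^\dagger G'\Pi_s\phi}=\ev{\Pi_sNG},\nonumber\\
\alpha_s'^2&=\ev{\phi\,\Pi_sG\phi^\dagger}=\ev{\Pi_sN'G'} .
\end{align}
Note that $\sum_s\alpha_s^2=w$. Since $\phi_A$ commutes with all operators on $F$,
\begin{align}
\phi^\dagger G'\Pi_s\phi_A=\phi_A\Pi_{s-p}G\phi^\dagger .
\end{align}
Substitute $\phi_A=\phi+\Phi_h$ and take expectation values. Cauchy--Schwarz for the positive operators $G'\Pi_s$ and $\Pi_{s-p}G$ gives
\begin{align}
|\alpha_s^2-\alpha_{s-p}'^2|\le\alpha_se_s+\alpha'_{s-p}e'_{s-p},
\end{align}
where $e_s^2=\ev{\Phi_h^\dagger G'\Pi_s\Phi_h}$ and $e_s'^2=\ev{\Phi_h\Pi_sG\Phi_h^\dagger}$. Hence $|\alpha_s-\alpha'_{s-p}|\le\max(e_s,e'_{s-p})$. Using $G,G'\le1/\eta$ and Eq.~\eqref{eq:gram},
\begin{align}
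\sum_s(\alpha_s-\alpha'_{s-p})^2\le\frac{2\,h\cdot Rh}{\eta}.
\end{align}
Next, $NG-N'G'=\eta G(N-N')G'$ has norm at most $1/(\eta|F|)$ by Eq.~\eqref{eq:normal}, and it commutes with $\Pi_s$. Therefore
\begin{align}
\sum_s(\alpha_s-\alpha_s')^2\le\sum_s|\alpha_s^2-\alpha_s'^2|\le\frac1{\eta|F|}.
\end{align}
The triangle inequality now gives $\sum_s(\alpha_s-\alpha_{s-p})^2\le\delta^2/\eta$. Telescoping from $s=0$ in both directions and applying Cauchy--Schwarz,
\begin{align}\label{eq:guess}
2\alpha_0^2\le\sum_s|\alpha_s^2-\alpha_{s-p}^2|\le2\delta\sqrt{w/\eta}.
\end{align}

\emph{Step II: from guessing to entropy.}
The operator $NG$ lies between $0$ and $1$ and commutes with all observables $X$ on $AB$. Thus $\rho_{AB}=w\rho'+(1-w)\rho''$ for two states $\rho',\rho''$, with $\tr(\rho'X)=\ev{XNG}/w$. In $\rho'$ the guess succeeds with probability $\alpha_0^2/w$. By Eq.~\eqref{eq:guess}, the optimal success probability is $P_{\rm guess}\le\delta/\sqrt{w\eta}$.

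For classical--quantum states the conditional entropy is concave and nonnegative. It is also at least the conditional min-entropy, which equals $-\log P_{\rm guess}$~\cite{KRS,TCR}. Hence $H(Q_A|B)_\rho\ge wH(Q_A|B)_{\rho'}\ge w\log(\sqrt{w\eta}/\delta)$.
\end{proof}

For translation-invariant states and a cube $A$ of side $\ell$, define
\begin{align}
\Delta_\ell=\frac1{|A|^2}\sum_{x,y\in A}[R(x-y)-R_\infty].
\end{align}
Because $\nu(\{0\})=0$, we always have $\Delta_\ell\to0$. A $1/r^a$ tail gives $\Delta_\ell\lesssim\ell^{-\min(a,d)}$, with an extra factor $\log\ell$ at $a=d$. We call the order \emph{clustering} if the variance of $N$ in $\Psi$ tends to zero when $L\to\infty$ and then the cube $F$ grows. This excludes macroscopic mixtures with different strengths of order.

\begin{corollary}[Diverging CMI]\label{cor:cmi}
Let the states be strongly symmetric with $R_\infty>0$. For every finite shield $B$, however thick,
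\begin{align}\label{eq:div}
\liminf_{L\to\infty}I(A:E|B)\ge\frac{R_\infty}4\log\frac{R_\infty}{4\Delta_\ell}.
\end{align}
The right side diverges as $\ell\to\infty$. If the order is clustering, it can be replaced by $[\frac12-o(1)]\log(1/\Delta_\ell)$. For a $1/r^a$ tail the latter bound is at least $[\frac12-o(1)]\min(a,d)\log\ell$.
\end{corollary}

\begin{proof}
Take $F$ to be a cube disjoint from $A\cup B$. Send $L\to\infty$ and then $|F|\to\infty$, so that $\delta^2\to2\Delta_\ell$ and $\ev{N}\to R_\infty$. Since $H(Q_A|B)\ge0$, Eq.~\eqref{eq:cmi} remains true when $w$ is replaced by a smaller positive number. Choosing $\eta=1$ and using $w\ge\ev{N}/2$ gives Eq.~\eqref{eq:div}. For clustering order, $w\to R_\infty/(R_\infty+\eta)$. Now choose $\eta=R_\infty/\log(1/\Delta_\ell)$.
\end{proof}

\begin{example}[Uniform fixed-charge ensemble]
For hard-core bosons at filling $\bar q\in(0,1)$, $R(r)=\bar q(1-\bar q)$ at all $r\ne0$. On four distinct sites, $\ev{O_x^\dagger O_yO_z^\dagger O_u}\to\bar q^2(1-\bar q)^2$, so the order is clustering. Corollary~\ref{cor:cmi} gives $[\frac12-o(1)]\log|A|$. The exact CMI tends to the entropy of a binomial distribution~\cite{Lee}, which is $\frac12\log|A|+O(1)$. The coefficient $\frac12$ is therefore optimal.
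\end{example}

\begin{example}[Pure states]
For a pure state $I(A:E|B)=I(A:E)$. Clustering order with $a=d-1$ then forces a mutual information of at least $[\frac{d-1}2-o(1)]\log\ell$ between $A$ and the exterior of any finite shield. The coefficient equals that of the logarithmic term in the entanglement entropy found by Metlitski and Grover for one Goldstone mode~\cite{MG}; see also Ref.~\cite{Benini}. Here it appears as a lattice lower bound that does not refer to a Hamiltonian.
\end{example}

\section{Discussion}

Long-range R\'enyi-1 order always forces the block charge to fluctuate, and the tail of the correlator decides only how strongly. Theorems~\ref{thm:main} and \ref{thm:opt} fix the minimal variance. Theorem~\ref{thm:cmi} shows that the resulting uncertainty cannot be removed by observing a finite neighborhood of the block.

These results bear on the connection with hydrodynamics, where variational bounds on charge relaxation rates involve the ratio $k^2/S(k)$~\cite{Ogunnaike,Lee}. For $d\le2$, integrability of $1/S$ forces this ratio to take arbitrarily small values near $k=0$. The static ingredient of those bounds thus follows from SWSSB alone. For $d\ge3$ it does not, since Theorem~\ref{thm:opt}(a) allows $S(k)\lesssim k^2$.

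Some questions remain open. The tail-dependent rates are attained here with rotors and a charge-2 operator, and we have not shown that all of them can be attained with bounded on-site charge. We have proved the CMI coefficient optimal only for $a>d$. For a non-Abelian symmetry our bounds apply to each $\U(1)$ subgroup, but they do not add the entropies of noncommuting charges.

\appendix

\section{Additional Proofs}\label{app:proofs}

For Hermitian $Q$ and bounded $W$, subtracting the mean of $Q$ and applying Cauchy--Schwarz gives
\begin{align}\label{eq:rob}
|\ev{[Q,W]}|\le\sqrt{\Var(Q)}\,\big(\|W\Psi\|+\|W^\dagger\Psi\|\big).
\end{align}

\noindent{\bf Proof of Lemma~\ref{lem:finite}.}
Take $Q=Q_f$ and $W=\phi_F^\dagger\Phi_h$. Since $f$ vanishes on $F$,
\begin{align}
[Q_f,W]=p\,\phi_F^\dagger\sum_xf_x^2O_x .
\end{align}
The expectation value of this operator is the left side of Eq.~\eqref{eq:finite}. Because $\phi_F$ is a contraction, $\|W\Psi\|\le\|\Phi_h\Psi\|$. Also $W^\dagger=\phi_F\Phi_h^\dagger-\Sigma[\phi_F^\dagger,\phi_F]$, so Eq.~\eqref{eq:normal} gives $\|W^\dagger\Psi\|\le\|\Phi_h^\dagger\Psi\|+|\Sigma|/|F|$. Finally, $\|\Phi_h\Psi\|+\|\Phi_h^\dagger\Psi\|\le2\sqrt{h\cdot Rh}$ by Eq.~\eqref{eq:gram}. \qed

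\vspace{5pt}\noindent{\bf Proof of Eq.~\eqref{eq:local}.}
Let $X$ contain the origin and the support of $f$. Apply Eq.~\eqref{eq:rob} with $\Psi=\sqrt{\rho_X}$ and $W=O_0$ to get $pm|f_0|\le2\sqrt{\Var(Q_f)}$. The approximation argument used for Eq.~\eqref{eq:u} extends this to
\begin{align}
\frac{p^2m^2}4\Big|\int_ku\Big|^2\le\int|u|^2d\sigma
\end{align}
for all bounded Borel $u$. Take $u=1/(S+\varepsilon)$ off a null set carrying the singular part of $\sigma$, and $u=0$ on that set. The right side is at most $\int_ku$, so $\int_k1/(S+\varepsilon)\le4/(pm)^2$. Let $\varepsilon\to0$. The variance bound follows from $\|\hat1_A\|_1^2\le\int_k|\hat1_A|^2S\int_k1/S$. \qed

\section{Discrete Gaussian states}\label{app:gauss}

For an integer $t\ge1$, let $u_t(r)=\max(1-|r|/t,0)$ on $\Z$. Its transform is the Fej\'er kernel $\hat u_t=\Gamma_t^2/t$. It is nonnegative, has unit integral, and satisfies
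\begin{align}\label{eq:fejer}
\hat u_t(k)\ge4t/\pi^2\quad\text{for }|k|\le\pi/t .
\end{align}

\subsection{Proof of Lemma~\ref{lem:gauss}}

\noindent{\bf Setup.} Put $U_L(r)=\prod_iu_{\lfloor L/2\rfloor}(r_i)$ and $K_L(r)=U_L(r)K(r)$. As a matrix on the torus, $K_L$ has eigenvalues $(\hat U_L*\hat K)(k)>0$, so Eq.~\eqref{eq:gauss} defines a state. Call its probabilities $P(\mathbf q)$. They are invariant under $\mathbf q\to-\mathbf q$.

\vspace{5pt}\noindent{\bf Step I: Variance.}
The function $\Omega(\mathbf q)=\delta_{\sum q_x,0}\prod_x\omega(q_x)$ is a product of positive-definite functions. For spin 1 this follows from $\hat\omega(\theta)=1+\cos\theta\ge0$. Hence $\Omega(\mathbf q)=\int e^{i\theta\cdot\mathbf q}d\mu(\theta)$ with a finite measure $\mu\ge0$.

Let $g(\mathbf x)=e^{-\frac12\mathbf x\cdot K_L\mathbf x}$, whose Fourier transform $\tilde g$ is positive. For a real vector $\mathbf c$, Poisson summation over integer vectors $\mathbf j$ gives
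\begin{align}
\Theta(\mathbf c)&:=\sum_{\mathbf q}\Omega(\mathbf q)g(\mathbf q-\mathbf c)\nonumber\\
&=\int d\mu(\theta)\sum_{\mathbf j}\tilde g(2\pi\mathbf j-\theta)\,e^{i(\theta-2\pi\mathbf j)\cdot\mathbf c}.
\end{align}
Thus $\Theta(\mathbf c)\le\Theta(0)$. Completing the square,
\begin{align}
\langle e^{tQ_f}\rangle=e^{\frac{t^2}2f\cdot K_L^{-1}f}\,\frac{\Theta(tK_L^{-1}f)}{\Theta(0)}\le e^{\frac{t^2}2f\cdot K_L^{-1}f}.
\end{align}
Expanding to second order in $t$ gives $\Var(Q_f)\le f\cdot K_L^{-1}f$.

By Jensen's inequality, $1/(\hat U_L*\hat K)\le\hat U_L*(1/\hat K)$. Let $Y(r)=\int_ke^{ik\cdot r}/\hat K$. For fixed $f$ and large $L$,
\begin{align}
f\cdot K_L^{-1}f\le\sum_{x,y}f_xf_yU_L(x-y)Y(x-y).
\end{align}
The right side tends to $\int_k|\hat f|^2/\hat K$, which proves Eq.~\eqref{eq:dom}. The case $f=\delta_0$ bounds $\langle q_0^2\rangle$ uniformly in $L$.

\vspace{5pt}\noindent{\bf Step II: R\'enyi-1 correlator.}
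Let $\mathbf v=\mathbf e_x-\mathbf e_y$ with $r=x-y\ne0$. Labeling each pair of configurations by its midpoint,
\begin{align}
R_{xy}=\sum_{\mathbf q}\sqrt{P(\mathbf q-\mathbf v)P(\mathbf q+\mathbf v)}.
\end{align}
The Gaussian factor obeys
\begin{align}
\sqrt{g(\mathbf q-\mathbf v)g(\mathbf q+\mathbf v)}=g(\mathbf q)\,e^{K_L(r)-K_L(0)} .
\end{align}
For rotors the remaining sum over $\mathbf q$ equals one. Hence $R(r)=e^{K(r)-K(0)}$, and $K(r)\to0$ by the Riemann--Lebesgue lemma.

For spin 1 only midpoints with $q_x=q_y=0$ contribute, so
\begin{align}
R_{xy}=\tfrac14e^{K_L(r)-K_L(0)}\Pr(q_x=q_y=0).
\end{align}
Write $g(\mathbf q)\delta_{\sum q_x,0}=\int e^{i\theta\cdot\mathbf q}d\mu'(\theta)$ with $\mu'\ge0$. The partition function is then $\int d\mu'\prod_z(1+\cos\theta_z)$. Imposing $q_x=q_y=0$ deletes two factors, each of which lies in $[0,2]$. Thus $\Pr(q_x=q_y=0)\ge\frac14$, and $R_\infty\ge e^{-K(0)}/16$. \qed

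The rotor states are also ordered for the charge-1 shift operator. For that operator Jensen's inequality gives
\begin{align}
R_{xy}=\big\langle e^{-\frac12\mathbf v\cdot K_L\mathbf q-\frac14\mathbf v\cdot K_L\mathbf v}\big\rangle\ge e^{[K_L(r)-K_L(0)]/2}.
\end{align}

\subsection{Proof of Theorem~\ref{thm:opt}(c)}

For $a>d$ take $\hat K=1$. Then $R(r)=1/e$ for $r\ne0$, and $\Var(Q_A)\le\ell^d$.

\vspace{5pt}\noindent{\bf Setup.} For $0<a\le d$, let $J=\min(\lfloor a\rfloor+1,d)$. Let $\mathcal M_M$ be the set of $\mathbf m\in\{0,\dots,M\}^d$ with at least $J$ entries equal to $M$. Define
\begin{align}\label{eq:K}
K(r)=\sum_{M\ge0}\frac{2^{-aM}}{(M+1)^{d-J}}\sum_{\mathbf m\in\mathcal M_M}\prod_{i=1}^du_{2^{m_i}}(r_i).
\end{align}

\noindent{\bf Step I: Tail.}
We have $|\mathcal M_M|\le2^d(M+1)^{d-J}$, and the $M$th term vanishes unless $2^M>\max_i|r_i|$. Hence $0\le K(r)\le C(1+|r|)^{-a}$. Every term has a nonnegative transform, and the term $M=0$ gives $\hat K\ge1$. So $\hat K$ and $1/\hat K$ are integrable, and Lemma~\ref{lem:gauss} applies. It gives
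\begin{align}
0\le R(r)-R_\infty=e^{-K(0)}(e^{K(r)}-1)\le K(r),
\end{align}
where we used $K(r)\le K(0)$.

\vspace{5pt}\noindent{\bf Step II: Variance.}
Let $\lambda=\lfloor\log_2\ell\rfloor$. For each $k$, let $s_i$ be the largest integer in $\{0,\dots,\lambda\}$ with $|k_i|\le\pi2^{-s_i}$. This divides the Brillouin zone into cells labeled by $\mathbf s$. A cell has normalized measure at most $2^{-\sum_is_i}$, and on it $\Gamma_\ell(k_i)\le2^{s_i+1}$. Therefore
\begin{align}\label{eq:cell}
\int_{k\in\rm cell}|\hat1_A|^2\le4^d\,2^{s_1+\dots+s_d}.
\end{align}
By permutation symmetry it suffices to sum over cells with $s_1\ge\dots\ge s_d$.

Suppose first that $a<d$. In Eq.~\eqref{eq:K} keep only the term with $M=s_J$ and $m_i=\min(s_i,s_J)$. By Eq.~\eqref{eq:fejer}, on the cell,
\begin{align}
\hat K\gtrsim(\lambda+1)^{J-d}\,2^{(J-a)s_J+s_{J+1}+\dots+s_d}.
\end{align}
With Eq.~\eqref{eq:cell}, the contribution of the cell to Eq.~\eqref{eq:dom} is at most a constant times
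\begin{align}
(\lambda+1)^{d-J}\,2^{s_1+\dots+s_{J-1}}\,2^{(a-\lfloor a\rfloor)s_J}.
\end{align}
Now sum each $s_i$ freely from $0$ to $\lambda$. The first $J-1$ indices give $O(\ell^{\lfloor a\rfloor})$, and the last $d-J$ give $(\lambda+1)^{d-J}$. The index $s_J$ gives $O(\ell^{a-\lfloor a\rfloor})$ for noninteger $a$, and $\lambda+1$ for integer $a$. The totals are of order $\ell^a(\log\ell)^{2(d-\lceil a\rceil)}$ and $\ell^a(\log\ell)^{2(d-a)-1}$, respectively. Both equal $\cV_a(\ell)$.

For $a=d$, each term with $M\le s_d$ contributes at least $(4/\pi^2)^d$ to $\hat K$, so $\hat K\gtrsim s_d+1$. Then
\begin{align}
\Var(Q_A)\lesssim\ell^{d-1}\sum_{s=0}^\lambda\frac{2^s}{s+1}\lesssim\frac{\ell^d}{\log\ell}=\cV_d(\ell).
\end{align}
This completes the proof. \qed

\end{document}
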